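\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\nind}[1]{\mathrel{\not\downarrow_{#1}}}
\newcommand{\C}{\mathfrak C}
\newcommand{\D}{\mathcal D}
\newcommand{\bP}{\mathbf P}
\newcommand{\Pperp}{\mathbf P^{\perp}}
\newcommand{\Pact}{\mathbf P^{\mathrm{active}}}
\newcommand{\PP}{\mathcal P_{\mathbf P}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rt}{{\langle\rangle}}
\newcommand{\one}{{\langle 0\rangle}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\bp}{\par\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
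\newtheorem{Fact}[Theorem]{Fact}

\title{The regular types above a pair in arbitrary models of superstable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bP$ be a class of regular types of a superstable theory. Assuming $\bP$-NDOP and $\bP=\Pact$, Laskowski and Shelah proved that all prime $\bP$-decompositions of an $\aleph_\epsilon$-saturated model over a pair $\binom BA$ reach the same types from $\bP$. We find the necessary and sufficient condition on $\bP$ for this, and we describe the types reached without mentioning a decomposition. The description holds in every model, for all weak decompositions into na-substructures. It holds with no restriction on the submodels if the theory is small, totally transcendental, one-based, or of finite rank. An example shows that some restriction is needed in general.
\end{abstract}

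\section{Introduction}

Shelah decomposed the $\aleph_\epsilon$-saturated models of a superstable theory with NDOP into trees in Chapter~X of \cite{Shc}, and in \cite{Sh401} he studied the part of such a tree that lies above a pair of sets $A\subseteq B$. Laskowski and Shelah \cite{LS} localized this work to a class $\bP$ of regular types closed under automorphisms and non-orthogonality. To a $\bP$-decomposition $\dd=\langle N_\eta,a_\eta:\eta\in I\rangle$ of $M$ over $\binom BA$ they attach the set
$$\PP(\dd,M)=\{p\in\bP\cap S(M): p\perp N_\rt\text{ and }p\not\perp N_\eta\text{ for some }\eta\in I\}.$$
Their main result, Theorem~5.12, says that this set does not depend on $\dd$. It assumes $\bP$-NDOP and $\bP=\Pact$, and it requires that $M$ be $\aleph_\epsilon$-saturated, $B$ be $\epsilon$-finite, and $\dd$ be prime.

Theorem~\ref{main} below strengthens this in three directions. First, it computes the set:
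\begin{equation}\label{formula}
\PP(\dd,M)=\{p\in\bP\cap S(M): p\perp C\text{ whenever }C\supseteq A\text{ and }C\ind A B\}.
\end{equation}
Second, it replaces the two assumptions on $\bP$ by a strictly weaker one, which we call {\em admissibility}, and shows that admissibility is equivalent to the conclusion of the Laskowski--Shelah theorem. In particular, when $\bP=\Pact$, that conclusion characterizes $\bP$-NDOP. Third, it removes saturation. The model $M$ and the sizes of $A$ and $B$ are arbitrary, and $\dd$ can be any weak $\bP$-decomposition of $M$ over $\binom BA$ whose nodes are na-substructures of $M$. The condition on the nodes can be dropped if the theory is small, totally transcendental, one-based, or of finite $U$-rank.

One would like to drop that condition for all superstable theories. The last section shows that this is impossible. In Theorem~\ref{counter} the theory is countable, $\bP=\Pact$, $\bP$-NDOP holds, and $M$ is as saturated as we please, yet two weak decompositions give different sets.

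Our arguments draw on several earlier ideas. The right side of (\ref{formula}) says that the non-orthogonality class of $p$, viewed as an ultraimaginary, forks with $B$ over $A$. This kind of forking is developed by Wagner \cite{W}, following work of Ben-Yaacov, Toma\v si\'c and Wagner. We relate it to DOP by means of Harrington's $V$-domination (see \cite{LU}), and we handle unsaturated models by adapting the rank argument of Shelah and Buechler \cite{ShB}. Decomposition theorems for unsaturated models are already known under NDOP \cite{ShB}, for $\aleph_0$-stable theories with eni-NDOP \cite{LS2}, and for countable superstable theories with NOTOP \cite{LU}. The existence of $\eta(p)$ in Corollary~\ref{tree} overlaps with those results.

\section{Preliminaries}

{\bf Throughout, $T=T^{\rm eq}$ is a complete superstable theory in a language of any size, with monster model $\C$, and $\bP$ is a class of regular types closed under automorphisms and non-orthogonality.}

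Regular types are stationary and non-algebraic. Lower case letters denote elements, and we identify finite sets with elements. We write $X\ind A Y$ for independence, and shorten $\aleph_\epsilon$-saturated model, $\aleph_\epsilon$-prime and $\aleph_\epsilon$-isolated to {\em a-model}, {\em a-prime} and {\em a-isolated}. Any a-prime model over $NX$ is denoted $N[X]$.

A set $X$ is {\em dominated by $Y$ over $A$} if $Z\ind A Y$ implies $Z\ind A X$ for all $Z$. This remains true over any $D\supseteq A$ with $D\ind A Y$. We write $\tp(X/A)\perp\Pperp$ if every regular type non-orthogonal to $\stp(X/A)$ is in $\bP$. This property passes to non-forking extensions, and to sets dominated by $X$ over $A$.

The following facts are standard. See Chapters III--V and X.1 of \cite{Shc}, \cite{Pil}, and, for $U$-rank, \cite{Las}.

\begin{Fact}\label{facts}
\begin{enumerate}
\item Let $p$ be regular. If $p\not\perp C$ and $\sigma$ is an automorphism fixing $\acl(C)$ pointwise, then $\sigma(p)\not\perp p$. If $X\ind A Y$, $p\not\perp AX$ and $p\not\perp AY$, then $p\not\perp A$.
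\item The type of an element has finite weight, and regular types have weight one. A stationary type of $U$-rank $\omega^\alpha$ is regular, and is orthogonal to all types of smaller $U$-rank.
\item An element lies in some a-prime model over $D$ if and only if its type over $D$ is a-isolated. A model that is a-prime over a finite set is a-prime over $\emptyset$, and contains no uncountable indiscernible set.
\item If $N$ is an a-model, then $N[X]$ is dominated by $X$ over $N$. If $bc$ is dominated by $b$ over $N$, then $\tp(c/Nb)$ is a-isolated.
\item Let $N\preceq N'$ be a-models and $b\in N'$. There are $N$-independent $e_1,\dots,e_n\in N'$ such that each $U(e_i/N)$ is a power of $\omega$, $be_1\dots e_n$ is dominated by $b$ over $N$, and $b$ is dominated by $e_1\dots e_n$ over $N$.
\item If $T$ and the model $N$ are countable, then $Nb$ is contained in a countable model dominated by $b$ over $N$.
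\end{enumerate}
\end{Fact}

We call the $e_i$ in (5) {\em components of $b$ over $N$}. We use the Lascar inequalities freely. We also use that a canonical base is interalgebraic with a single element, which is algebraic over a finite part of any infinite Morley sequence.

\section{DOP witnesses over a set}

In this section and the next, $p$ is a regular type and $c_p$ is an element with $\Cb(p)\subseteq\acl(c_p)$.

\begin{Definition}{\em
A set $X$ {\em captures $p$ over $A$} if $p\perp C$ for every $C\supseteq A$ such that $C\ind A X$. Let $\D(X/A)$ be the class of regular types that $X$ captures over $A$.
}\end{Definition}

This depends only on $\acl(A)$, $\acl(AX)$ and the non-orthogonality class of $p$. If $p\in\D(X/A)$, then $c_p\nind A X$.

Suppose $p\not\perp C$. By Fact~\ref{facts}(1), applying an automorphism that fixes $\acl(C)$ to the sets involved preserves all statements of the forms $p\not\perp D$ and $p\in\D(X/A)$. We refer to this as {\em moving sets over $C$}. In this way they can be made independent over $C$ from any given set.

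Parts (3)--(5) of the next lemma are known in the language of ultraimaginaries; see Section~3 of \cite{W}.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item If $X$ is dominated by $Y$ over $A$, then $\D(X/A)\subseteq\D(Y/A)$.
\item If $X\ind A Y$, then $\D(X/A)\subseteq\D(X/AY)$.
\item $\D(XY/A)=\D(X/A)\cup\D(Y/AX)$.
\item If $p\not\perp AX$, then $p\in\D(X/A)$ if and only if $p\perp A$.
\item If $p\in\D(X/A)$, then $p\in\D(X_0/A)$ for some finite $X_0\subseteq X$.
\item Suppose $N\subseteq D$ is an a-model, $b\ind N D$ and $p\in\D(b/D)$. Then $p\in\D(e/D')$ for some component $e$ of $b$ over $N$ and some $D'\supseteq D$ with $e\ind N D'$.
\end{enumerate}
\end{Lemma}

\bp Parts (1), (2) and the inclusion $\supseteq$ in (3) are immediate, and (4) is Fact~\ref{facts}(1). For the other inclusion in (3), suppose $p$ is non-orthogonal to both $C_1\supseteq A$ and $C_2\supseteq AX$, where $C_1\ind A X$ and $C_2\ind{AX}Y$. Move $C_1$ over $C_2$ so that $C_1\ind{C_2}Y$. Then $C_1\ind{AX}Y$, so $C_1\ind A XY$ and $p\notin\D(XY/A)$.

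For (5), choose a finite $X_0\subseteq X$ with $c_p\ind{AX_0}X$. Then $p\notin\D(X/AX_0)$, and (3) applies. In (6), the components $e_1,\dots,e_n$ are jointly independent from $D$ over $N$, so they dominate $b$ over $D$. By (1) and (3), $p\in\D(e_i/De_1\dots e_{i-1})$ for some $i$.
\ep

\begin{Lemma}\label{absorb}
Suppose $p\in\D(b/D)$. There are $D'\supseteq D$ and a finite $F\subseteq D'$ such that $b\ind D D'$, $b\ind F D'$ and $p\in\D(b/F)$. Moreover, if $N\supseteq F$ is any a-model with $b\ind F N$, then $p\perp N$ and $c_p$ lies in some $N[b]$.
\end{Lemma}

\bp Write $c=c_p$. Choose $D'\supseteq D$ with $b\ind D D'$ so that $U(c/D'b)$ is least, and choose a finite $F\subseteq D'$ with $bc\ind F D'$. We claim that $bc$ is dominated by $b$ over $F$. Let $Z\ind F b$. We may assume $Z\ind{Fbc}D'$, so that $Zbc\ind F D'$. Then $b\ind{D'}Z$, and minimality gives $c\ind{D'b}Z$. Hence $bc\ind F D'Z$, as claimed.

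Now $p\perp D'$, so $p\perp F$. By Lemma~\ref{basic}(4) and (1), $p\in\D(bc/F)\subseteq\D(b/F)$. For $N$ as in the statement, it follows that $p\perp N$ and that $bc$ is dominated by $b$ over $N$. Apply Fact~\ref{facts}(4) and (3).
\ep

The first notion below is Definition~3.1 of \cite{LS}, with a base set added.

\begin{Definition}{\em
A {\em DOP witness for $p$ over $A$} is a quadruple $(M_0,M_1,M_2,M_3)$ of a-models such that $A\subseteq M_0\subseteq M_1\cap M_2$, $M_1\ind{M_0}M_2$, $M_3$ is a-prime over $M_1M_2$, $\Cb(p)\subseteq M_3$, $p\perp M_1$ and $p\perp M_2$. The theory has {\em $\bP$-NDOP} if no $p\in\bP$ has a DOP witness over $\emptyset$.

A triple $(E,X,Y)$ {\em splits $p$} if $X\ind E Y$ and $p\in\D(X/EY)\cap\D(Y/EX)$.
}\end{Definition}

By Lemma~\ref{basic}(2), a triple that splits $p$ still does so when $E$ is enlarged independently from $XY$. In particular, $E$ can be taken to be an a-model.

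\begin{Proposition}\label{split}
The following are equivalent.
\begin{enumerate}
\item $p$ has a DOP witness over $A$.
\item Some triple $(E,X,Y)$ with $E\supseteq A$ splits $p$.
\item Some triple $(E,e,Y)$ with $E\supseteq A$ and $\stp(e/E)$ regular splits $p$.
\end{enumerate}
\end{Proposition}

\bp $(1)\Rightarrow(2)$: In a DOP witness, $M_3$ is dominated by $M_1$ over $M_2$, so $p\in\D(M_3/M_2)\subseteq\D(M_1/M_2)$. By symmetry, $(M_0,M_1,M_2)$ splits $p$.

$(2)\Rightarrow(1)$: Assume $E=M_0$ is an a-model, and write $c=c_p$. Choose a-models $M_1\supseteq M_0X$ and $M_2\supseteq M_0Y$, independent over $M_0$, with $U(c/M_1M_2)$ least. As $M_1\ind{M_0X}Y$, we have $p\perp M_1$, and similarly $p\perp M_2$. It remains to show that $\tp(c/M_1M_2)$ is a-isolated. This is the usual $V$-domination argument.

Choose $b_i\in M_i$ with $c\ind{b_1b_2}M_1M_2$, and put $G=M_0b_1b_2$. We claim that
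\begin{equation}\label{vdom}
c\ind G Z_1Z_2\quad\text{whenever } Z_i\supseteq M_0b_i\text{ and } Z_1\ind{M_0}Z_2.
\end{equation}
We may assume $Z_1Z_2\ind{Gc}M_1M_2$, and hence $Z_1Z_2\ind G M_1M_2$. Then $Z_1\ind{M_0b_1}M_1M_2$ and $Z_2\ind{M_0b_2}Z_1M_1M_2$, so $M_1Z_1\ind{M_0}M_2Z_2$. This pair extends to an independent pair of a-models. Minimality gives $c\ind{M_1M_2}Z_1Z_2$, proving (\ref{vdom}).

If $Z\ind{M_1}b_2$, then (\ref{vdom}) applies to $M_1Z$ and $M_0b_2$. Thus $b_2c$ is dominated by $b_2$ over $M_1$, and $\tp(c/M_1b_2)$ is a-isolated. Furthermore, (\ref{vdom}) is a property of $\tp(c/G)$, so every realization of $\stp(c/M_1b_2)$ is independent from $M_1M_2$ over $G$. Hence $\stp(c/M_1b_2)\vdash\tp(c/M_1M_2)$, and the latter type is a-isolated.

$(2)\Rightarrow(3)$: Suppose $(E,X,Y)$ splits $p$ and $X_0\subseteq X$. If $p\in\D(X/EX_0Y)$, then $(EX_0,X,Y)$ splits $p$. If not, then $(E,X_0,Y)$ splits $p$, because Lemma~\ref{basic}(3) gives
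\begin{align*}
p&\in\D(X/EY)=\D(X_0/EY)\cup\D(X/EX_0Y),\\
p&\in\D(XY/EX_0)=\D(Y/EX_0)\cup\D(X/EX_0Y).
\end{align*}
Taking $X_0$ finite with $c_p\ind{EX_0Y}X$, we see that some triple $(E,b,Y)$ with $E\supseteq A$ splits $p$. Choose one with $U(b/E)$ least and with $E$ an a-model, and let $e$ be a component of $b$ over $E$. Then $be\ind E Y$, so $(E,be,Y)$ splits $p$ by Lemma~\ref{basic}(1) and (2). Since $U(b/Ee)<U(b/E)$, the triple $(Ee,be,Y)$ does not split $p$. Therefore $(E,e,Y)$ does.

$(3)\Rightarrow(2)$ is trivial.
\ep

\begin{Corollary}\label{ndop}
Suppose $p$ has no DOP witness over $A$, and $E\supseteq A$.
\begin{enumerate}
\item If $X\ind E Y$, then $p\in\D(X/EY)$ if and only if $p\in\D(X/E)$.
\item If $X$ and $Y$ both capture $p$ over $E$, then $X\nind E Y$.
\item If the union of an $E$-independent family captures $p$ over $E$, then so does one of its members.
\item If $\stp(e/E)$ is regular and $p\in\D(e/E)$, then $p\in\D(X/E)$ if and only if $X\nind E e$.
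\end{enumerate}
\end{Corollary}

\bp (1) If $p\in\D(X/EY)$, then $p\in\D(XY/E)$, while $p\notin\D(Y/EX)$ by Proposition~\ref{split}. So $p\in\D(X/E)$ by Lemma~\ref{basic}(3). The converse is Lemma~\ref{basic}(2).

(2) Otherwise $(E,X,Y)$ would split $p$.

(3) Combine (1) with Lemma~\ref{basic}(5) and (3).

(4) One direction is (2). If $X\nind E e$, then $e$ is dominated by $X$ over $E$, since it has weight one.
\ep

\section{Regular elements of unsaturated models}

To follow a type up a decomposition of $M$, we need an element of $M$ that captures it and has a regular type over the current node. We now find such elements without saturation.

\begin{Definition}{\em
Let $N\preceq M$. Following \cite{ShB}, $N\subseteq_{na}M$ if, for every formula $\delta$ over $N$ with $\delta(M)\ne\delta(N)$ and every finite $F\subseteq N$, the set $\delta(N)$ is not contained in $\acl(F)$.

The theory $T$ is {\em scattered} if every non-empty subset of every $S_n(\emptyset)$ has a relatively isolated point.

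The pair $N\preceq M$ is {\em suitable} if $N\subseteq_{na}M$, or $T$ is scattered, or $T$ is one-based, or every type has finite $U$-rank.
}\end{Definition}

An $\aleph_0$-saturated model is an na-substructure of each of its elementary extensions. Small theories and totally transcendental theories are scattered, and scatteredness passes to types in any sort over any finite set.

The next lemma combines familiar canonical base arguments. Compare the treatment of trivial types in X.7 of \cite{Shc}, and the feeble elimination theorem of \cite{W}.

\begin{Lemma}\label{almost}
Suppose $p$ has no DOP witness over $F$ and $p\in\D(b/F)$. There are $a,y\in\acl(Fb)$ such that
\begin{enumerate}
\item $\stp(a/Fy)$ is regular and $p\in\D(a/Fy)$; and
\item for every set $X$, if $p\in\D(Xy/F)$ then $p\in\D(X/F)$.
\end{enumerate}
If $T$ is one-based or of finite $U$-rank, we can take $y\in\acl(F)$.
\end{Lemma}

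\bp Take an a-model $N^*\supseteq F$ with $b\ind F N^*$. By Lemma~\ref{basic}(6) and Corollary~\ref{ndop}(1), some component $e$ of $b$ captures $p$ over $N^*$. Choose $d\in N^*$ with $be\ind{Fd}N^*$. For some $\alpha$, Corollary~\ref{ndop} then gives
$$d\ind F b,\qquad U(e/Fd)=\omega^\alpha,\qquad p\in\D(e/Fd),\qquad e\nind{Fd}b.$$

\noindent{\bf Claim 1.} Every $y$ with $U(y/F)<\omega^\alpha$ satisfies (2). In particular, no such $y$ captures $p$ over $F$.

\medskip
By Corollary~\ref{ndop}(2) there is $C\supseteq F$ with $C\ind F d$ and $p\not\perp C$. Given $X$, move $de$ over $C$ to $d'e'$ with $d'\ind F Xy$. If $Xy$ captures $p$ over $F$, then $Xy\nind{Fd'}e'$ by Corollary~\ref{ndop}(1) and (2). As $U(y/Fd'X)<\omega^\alpha$, Fact~\ref{facts}(2) forces $X\nind{Fd'}e'$. So $X$ captures $p$ over $Fd'$, and hence over $F$. For the last sentence, take $X=\emptyset$.

\medskip
Let $a$ be interalgebraic with $\Cb(de/\acl(Fb))$. Since $de\ind{Fa}b$, we have $e\nind{Fd}a$. Thus $a$ captures $p$ over $Fd$, and hence over $F$. By Claim~1, $U(a/F)\ge\omega^\alpha$.

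\medskip
\noindent{\bf Claim 2.} $U(a/F)<\omega^\alpha\cdot2$.

\medskip
Let $\langle d_ie_i:i<\omega\rangle$ be a Morley sequence in $\stp(de/Fb)$ starting with $de$, and put $D=F\cup\{d_i:i<\omega\}$. Then $b\ind F D$ and $e_i\ind{Fd_i}D$, so $U(e_i/D)=\omega^\alpha$ and $e_i\nind D b$ for all $i$. As $b$ has finite weight, there is a least $n$ such that $e_0,\dots,e_n$ is dependent over $D$.

Every permutation of the indices induces an elementary map preserving $D$. So $e_1,\dots,e_n$ is independent over $D$, and $e_0$ forks with it. By Corollary~\ref{ndop}(4) and (3), $e_0\nind D e_j$ for some $j>0$, and then for all $j>0$. Hence $U(e_j/De_0)<\omega^\alpha$, and $U(e_0\dots e_m/D)<\omega^\alpha\cdot2$ for every $m$. The claim follows, because $a\ind F D$ and $a\in\acl(De_0\dots e_m)$ for some $m$.

\medskip
If $T$ has finite rank, then $\alpha=0$. If $T$ is one-based, then $a\in\acl(de)$. In both cases $U(a/F)=\omega^\alpha$, and any $y\in\acl(F)$ works.

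In general, choose $Z\supseteq F$ with $U(a/Z)=\omega^\alpha$, and let $z$ be interalgebraic with $\Cb(a/\acl(Z))$. Take a Morley sequence $a_1,\dots,a_k$ in $\stp(a/Fz)$ over which $z$ is algebraic. By the Lascar inequalities and Claim~2,
$$\omega^\alpha\cdot k+U(z/F)\le U(a_1\dots a_k/F)<\omega^\alpha\cdot(k+1),$$
so $U(z/F)<\omega^\alpha$. Let $y$ be interalgebraic with $\Cb(z/\acl(Fa))$. It is algebraic over finitely many $F$-conjugates of $z$, so $U(y/F)<\omega^\alpha$. From $a\ind{Fy}z$ we get $U(a/Fy)\le\omega^\alpha$. Equality holds since $U(a/F)\le U(a/Fy)\oplus U(y/F)$. Claim~1 now gives (2), and together with Lemma~\ref{basic}(3) it gives (1).
\ep

\begin{Proposition}\label{regular}
Suppose $N\preceq M$ is suitable, $p$ has no DOP witness over some finite $A_0\subseteq N$, and $p\in\D(M/N)$. Then $p\in\D(a/N)$ for some $a\in M$ with $\tp(a/N)$ regular.
\end{Proposition}

\bp By Lemma~\ref{basic}(5), some element of $M$ captures $p$ over $N$. Let $\rho$ be the least $R^\infty$-rank over $N$ of such an element. Choose a formula $\theta_0$ of rank $\rho$ satisfied by one of them, over a finite set $F$ with $A_0\subseteq F\subseteq N$. Put
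$$\Sigma=\{b\in\theta_0(M):p\in\D(b/N)\}.$$
By the minimality of $\rho$, every $b\in\Sigma$ satisfies $b\ind F N$. If $T$ is scattered, choose $b\in\Sigma$ and a formula $\theta\in\tp(b/F)$ that implies $\theta_0$ and isolates $\tp(b/F)$ among the types of elements of $\Sigma$. Otherwise take any $b\in\Sigma$, and let $\theta=\theta_0$.

By Corollary~\ref{ndop}, $b$ captures $p$ over $F$ and $N$ does not. Take $a,y\in\acl(Fb)\subseteq M$ from Lemma~\ref{almost}. Then $Ny$ does not capture $p$ over $F$ either. Also $a\ind{Fy}N$, so $\stp(a/Ny)$ is regular and $p\in\D(a/Ny)$. If $y\in\acl(F)$ we are done, and this covers the one-based and finite rank cases. Assume, toward a contradiction, that $y\notin\acl(F)$. Then $y\in M\setminus N$.

For any set $X$, Lemma~\ref{basic}(3) and Lemma~\ref{almost}(2) show that $p$ belongs to all or none of $\D(X/N)$, $\D(NX/F)$, $\D(NyX/F)$ and $\D(X/Ny)$. So by Corollary~\ref{ndop}(4),
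\begin{equation}\label{test}
p\in\D(X/N)\quad\Longleftrightarrow\quad X\nind{Ny}a.
\end{equation}
In particular $p\notin\D(y/N)$. Choose $C\supseteq N$ with $C\ind N y$ and $p\not\perp C$, and move $by$ over $C$ to $b'y'$ with $y'\ind N M$. As $b'$ captures $p$ over $N$, (\ref{test}) provides a formula $\varphi(x)\in\tp(b'/Nay)$ that forks over $Ny$. By (\ref{test}) again, every solution of $\varphi$ captures $p$ over $N$.

Choose $\chi(x,w)$ over $F$ such that $\chi(b,w)$ isolates $\tp(y/Fb)$ and $\chi(x,\C)$ is finite for all $x$. Then $y'$ satisfies
$$\psi(w):=\exists x\,\bigl(\varphi(x)\wedge\theta(x)\wedge\chi(x,w)\bigr).$$
By definability of $\tp(ay/N)$, some formula $\delta(w)$ over $N$ agrees with $\psi(w)$ on all elements independent from $ay$ over $N$. So $\delta(y')$ holds, and hence $\delta(y)$ does. Choose $y''\in\delta(N)$, with $y''\notin\acl(F)$ in case $N\subseteq_{na}M$. Then $\psi(y'')$ holds, and we take a witness $b''\in M$.

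Now $b''\in\Sigma$, so $b''\ind F N$. As $y''\in\acl(Fb'')\cap N$, it follows that $y''\in\acl(F)$. This is a contradiction if $N\subseteq_{na}M$. If $T$ is scattered, the choice of $\theta$ and $\chi$ gives $\tp(b''y''/F)=\tp(by/F)$, contradicting $y\notin\acl(F)$.
\ep

\section{The types above a pair}

\subsection{Admissible classes}

Recall from \cite{LS} that $p$ {\em lies directly above} a regular type $q$ if $p\perp N$ and $p\not\perp N[e]$, for some a-model $N$ and some $e$ realizing the non-forking extension of $q$ to $N$. The class $\Pact$ is the closure of $\bP$ under automorphisms, non-orthogonality, and passing from $p$ to such a $q$.

\begin{Definition}{\em
A type $p\in\bP$ is {\em admissible over $A$} if
\begin{itemize}
\item[(A1)] $p$ has no DOP witness over $A$; and
\item[(A2)] whenever $E\supseteq A$, $\stp(e/E)$ is regular and $p\in\D(e/E)$, we have $\stp(e/E)\in\bP$.
\end{itemize}
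The class $\bP$ is {\em admissible} if, whenever $q=\stp(b/D)\in\bP$, every $p\in\bP\cap\D(b/D)$ is admissible over $\Cb(q)$.
}\end{Definition}

Admissibility over $A$ depends only on $\acl(A)$, and it passes to supersets of $A$.

\begin{Lemma}\label{active}
Suppose $\bP=\Pact$. Then $\bP$ is admissible if and only if $T$ has $\bP$-NDOP. In that case every $p\in\bP$ is admissible over $\emptyset$.
\end{Lemma}

\bp If $\stp(e/E)$ is regular and $p\in\D(e/E)$, then $p$ lies directly above $\stp(e/E)$ by Lemma~\ref{absorb}. So (A2) always holds, and $\bP$-NDOP makes every $p\in\bP$ admissible over $\emptyset$. Conversely, suppose $p\in\bP$ has a DOP witness, and take $(E,e,Y)$ as in Proposition~\ref{split}(3). Then $q=\stp(e/EY)\in\bP$ and $\Cb(q)\subseteq\acl(E)$. So $p$ has a DOP witness over $\Cb(q)$, and $\bP$ is not admissible.
\ep

An admissible class can fail both hypotheses of \cite{LS}. Take infinite sorts $X_1,X_2$ and surjections $W\to Z\to X_1\times X_2$ with infinite fibers. Let $\bP$ consist of the regular types non-orthogonal to the generic type of a fiber of either map. Then $\bP\neq\Pact$, and every type in $\bP$ has a DOP witness. Up to non-orthogonality, the only case of the definition to check has $q$ generic over some $(x_1,x_2)$ and $p$ generic over a point $z$ of that fiber. Over a set containing $x_1x_2$, capturing $p$ means making $z$ algebraic when it was not, so (A1) and (A2) hold.

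\begin{Lemma}\label{overA}
Suppose $\bP$ is admissible, $\tp(B/A)\perp\Pperp$, $D\supseteq A$ and $B\ind A D$. Then every $p\in\bP\cap\D(B/D)$ is admissible over a finite subset of $A$.
\end{Lemma}

\bp Choose a finite $b\subseteq B$ with $p\in\D(b/D)$, and a finite $A_0\subseteq A$ with $b\ind{A_0}D$. Suppose $p$ is not admissible over $A_0$. This is witnessed by a splitting triple $(E,X,Y)$ or by a pair $(E,e)$ violating (A2), with $E\supseteq A_0$. Choose an a-model $N\supseteq A_0$ that is independent over $A_0$ from $bD$ together with this witness. By Lemma~\ref{basic}(2) we may replace $E$ by $EN$, so $p$ is not admissible over $N$.

On the other hand, $p\in\D(b/DN)$ and $b\ind N D$. Lemma~\ref{basic}(6) gives a component $e'$ of $b$ over $N$ and a set $D'\supseteq N$ with $e'\ind N D'$ and $p\in\D(e'/D')$. The type $\stp(e'/D')$ is non-orthogonal to $\stp(b/A)$, so it is in $\bP$, and its canonical base is contained in $N$. Thus $p$ is admissible over $N$, a contradiction.
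\ep

\subsection{Decompositions and the main theorem}

We use the decompositions of Section~4 of \cite{LS}. Trees consist of finite sequences of ordinals, and $\eta^-$ is the predecessor of $\eta$.

\begin{Definition}{\em
A {\em weak $\bP$-decomposition inside $M$} is a sequence $\dd=\langle N_\eta,a_\eta:\eta\in I\rangle$ in which the $N_\eta\preceq M$ form an independent tree, and the following hold for every $\eta$ and every immediate successor $\nu$ of $\eta$.
\begin{enumerate}
\item $N_\eta a_\nu\subseteq N_\nu$, and $N_\nu$ is dominated by $a_\nu$ over $N_\eta$.
\item $\tp(a_\nu/N_\eta)\perp\Pperp$, and $\tp(a_\nu/N_\eta)\perp N_{\eta^-}$ if $\eta\ne\rt$.
\item $J_\eta:=\{a_\mu:\mu^-=\eta\}$ is independent over $N_\eta$.
\end{enumerate}
It is {\em prime} if $N_\rt$ is a-prime over $\emptyset$ and every other $N_\nu$ is a-prime over $N_{\nu^-}a_\nu$. For sets $A\subseteq B$ of any size, $\dd$ is {\em over $\binom BA$} if $\one$ is the only immediate successor of $\rt$, $A\subseteq N_\rt$, $B\ind A N_\rt$, and $a_\one$ enumerates $B$.

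Let $C_\eta(M)$ be the set of $a\in M\setminus N_\eta$ whose type over $N_\eta$ is as in (2). We say $\dd$ is {\em full at $\eta$} if every $a\in C_\eta(M)$ with $\tp(a/N_\eta)$ regular forks with $J_\eta$ over $N_\eta$. A decomposition over $\binom BA$ is {\em of $M$} if $J_\eta$ is a maximal independent subset of $C_\eta(M)$ for each $\eta\neq\rt$.
}\end{Definition}

The conditions on $B$ are explicit in \cite{Sh401} and are used throughout Section~5 of \cite{LS}. They imply $\tp(B/A)\perp\Pperp$.

There is a second maximality notion in \cite{LS}. A decomposition over $\binom BA$ {\em $\bP$-exhausts} $M$ if, for each $\eta\ne\rt$ and each $r\in\bP\cap S(N_\eta)$ orthogonal to $N_{\eta^-}$, every realization of $r$ that forks with $M$ over $N_\eta$ forks with $J_\eta$ over $N_\eta$. Either notion implies fullness at all $\eta\neq\rt$. By Lemma~4.17 of \cite{LS}, if $M$ is an a-model and $B$ is $\epsilon$-finite (algebraic over one element), then every prime decomposition over $\binom BA$ inside $M$ extends to a prime decomposition of $M$ over $\binom BA$, and the latter $\bP$-exhausts $M$.

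In any weak $\bP$-decomposition,
\begin{equation}\label{dom}
\text{if }\rt\ne\nu\trianglelefteq\eta,\text{ then $N_\eta$ is dominated by $a_\nu$ over $N_{\nu^-}$.}
\end{equation}
[Let $Z\ind{N_{\nu^-}}a_\nu$. Suppose inductively that $Z\ind{N_{\nu^-}}N_\eta$, and let $\mu^-=\eta$. Then $Z\ind{N_{\eta^-}}N_\eta$, so $Z\ind{N_\eta}a_\mu$ by orthogonality, and $Z\ind{N_\eta}N_\mu$ by domination.]

\begin{Lemma}\label{climb}
Let $\dd$ be a weak $\bP$-decomposition inside $M$, and let $\eta\in I$. Assume that, for all $\nu\trianglerighteq\eta$, $\dd$ is full at $\nu$ and $N_\nu\preceq M$ is suitable. Let $p\in\bP$ be non-orthogonal to $M$ and admissible over a finite subset of $N_\rt$. If $\eta=\rt$ or $p\in\D(N_\eta/N_{\eta^-})$, then $p\not\perp N_\nu$ for some $\nu\trianglerighteq\eta$.
\end{Lemma}

\bp Suppose not. Then $p\in\D(M/N_\eta)$ by Lemma~\ref{basic}(4). Proposition~\ref{regular} gives $a\in M$ capturing $p$ over $N_\eta$ with $r=\tp(a/N_\eta)$ regular, and $r\in\bP$ by (A2).

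We check that $r\perp N_{\eta^-}$ when $\eta\ne\rt$. Otherwise there are $D\supseteq N_\eta$ and $b$ with $a\ind{N_\eta}D$, $b\ind{N_{\eta^-}}D$ and $a\nind D b$. By Corollary~\ref{ndop}(1) and (4), $b$ captures $p$ over $D$, and hence over $N_{\eta^-}$. But $N_\eta$ also captures $p$ over $N_{\eta^-}$, which contradicts Corollary~\ref{ndop}(2).

Thus $a\in C_\eta(M)$, and $a\nind{N_\eta}J_\eta$ by fullness. By Corollary~\ref{ndop}(4) and (3), $p\in\D(a_\nu/N_\eta)\subseteq\D(N_\nu/N_\eta)$ for some immediate successor $\nu$ of $\eta$. The same argument now applies to $\nu$. Repeating it yields an infinite chain of models along which the type of $c_p$ forks at every step, contradicting superstability.
\ep

\begin{Theorem}\label{main}
The following are equivalent, for any superstable $T$ and any class $\bP$ of regular types closed under automorphisms and non-orthogonality.
\begin{enumerate}
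\item $\bP$ is admissible.
\item Let $M$ be any model, $A\subseteq B\subseteq M$ any sets, and $\dd$ any weak $\bP$-decomposition over $\binom BA$ inside $M$. If $\dd$ is full at $\eta$ and $N_\eta\preceq M$ is suitable for all $\eta\neq\rt$, then
$$\PP(\dd,M)=\bP\cap S(M)\cap\D(B/A).$$
\item If $M$ is an a-model and $A\subseteq B\subseteq M$ are $\epsilon$-finite, then $\PP(\dd_1,M)=\PP(\dd_2,M)$ for all prime $\bP$-decompositions $\dd_1,\dd_2$ of $M$ over $\binom BA$.
\end{enumerate}
If $\bP=\Pact$, these conditions are also equivalent to $\bP$-NDOP.
\end{Theorem}

\bp The last sentence is Lemma~\ref{active}. The implication $(2)\Rightarrow(3)$ holds because a-models are na-substructures of their extensions.

$(1)\Rightarrow(2)$: Let $p\in\PP(\dd,M)$, say $p\not\perp N_\eta$. By Lemma~\ref{basic}(4) and (\ref{dom}), $p\in\D(N_\eta/N_\rt)\subseteq\D(B/N_\rt)$. By Lemma~\ref{overA}, $p$ has no DOP witness over $A$. So $p\in\D(B/A)$ by Corollary~\ref{ndop}(1).

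Conversely, let $p\in\bP\cap S(M)\cap\D(B/A)$. Then $p\perp N_\rt$, and $p\in\D(N_\one/N_\rt)$ by Lemma~\ref{basic}(2) and (1). By Lemma~\ref{overA}, $p$ is admissible over a finite subset of $A$. Apply Lemma~\ref{climb} with $\eta=\one$.

$(3)\Rightarrow(1)$: We use (3) only through the following.

\medskip
\noindent{\bf Claim.} Suppose $A\subseteq D$, $A$ is finite, $b\ind A D$, $\tp(b/A)\perp\Pperp$ and $p\in\bP\cap\D(b/D)$. Let $N$ be a-prime over $A$ with $b\ind A N$, and let $N'$ be a-prime over $Nb$. Then there is $C\supseteq N'$ such that $p\not\perp C$, $C$ is dominated by $b$ over $N$, and $\tp(C/N')\perp\Pperp$.

\medskip
To see this, take $F$ from Lemma~\ref{absorb}, and let $N^\circ$ be a-prime over $AF$ with $b\ind{AF}N^\circ$. Then $b$ is independent from $N^\circ$ over each of $A$ and $F$. So $p\perp N^\circ$, and we can choose $N^\circ[b]$ to contain $c_p$. Let $M$ be an a-model containing $N^\circ[b]$ and $N'$. Extend $(N^\circ,N^\circ[b])$ and $(N,N')$ to prime decompositions $\dd_1$ and $\dd_2$ of $M$ over $\binom{Ab}A$. The type over $M$ parallel to $p$ is in $\PP(\dd_1,M)$. By (3), $p\not\perp C$ for some non-root node $C$ of $\dd_2$. The remaining properties of $C$ follow from (\ref{dom}).

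\medskip
Now suppose $q=\stp(b/D)\in\bP$ and $p\in\bP\cap\D(b/D)$. We may assume $D=\acl(D)$. Let $A\subseteq D$ be finite and interalgebraic with $\Cb(q)$. We show that $p$ is admissible over $A$.

For (A2), let $E\supseteq A$, let $\stp(e/E)$ be regular, and let $p\in\D(e/E)$. By Lemma~\ref{absorb} we may pass to a parallel type and assume that $E$ is finite. Choose $N_0$ a-prime over $A$ with $N_0\ind A bEe$, and an a-model $N^*\supseteq N_0E$ with $e\ind E N^*$. It suffices to find sets $G$ and $C$ such that
$$E\subseteq G\subseteq N^*,\qquad p\not\perp C,\qquad \tp(C/G)\perp\Pperp.$$
Indeed, $e$ then captures $p$ over $G$, so $e\nind G C$, and hence $\stp(e/E)\in\bP$.

The Claim gives $C_0\supseteq N_0$ with $p\not\perp C_0$ that is dominated by $b$ over $N_0$. So $\tp(C_0/N_0)\perp\Pperp$. Among the a-models $N_1$ with $N_0\preceq N_1\preceq N^*$ and $N_1\ind{N_0}C_0$, choose one with $U(E/N_1)$ least. If a component $e'\in N^*$ of $E$ over $N_1$ had its type outside $\bP$, then $e'\ind{N_1}C_0$, and a model $N_1[e']\preceq N^*$ would contradict minimality. Therefore $\tp(E/N_1)\perp\Pperp$.

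\medskip
\noindent{\bf Case 1:} $p\notin\D(E/N_1)$. Choose $C_1\supseteq N_1$ with $C_1\ind{N_1}E$ and $p\not\perp C_1$. Move $C_0$ over $C_1$ to a set $C$ with $C\ind{N_1}E$, and take $G=N_1E$.

\medskip
\noindent{\bf Case 2:} $p\in\D(E/N_1)$. Choose a finite $A_1\subseteq N_1$ with $E\ind{A_1}N_1$, and $N\preceq N_1$ a-prime over $A_1$. Take $G=N[E]\preceq N^*$. The Claim, applied with $A_1,N_1,E$ in place of $A,D,b$, provides $C$.

\medskip
Finally, suppose (A1) fails. By Proposition~\ref{split}, some $(E,e,Y)$ splits $p$, where $E\supseteq A$ is an a-model and $\tp(e/E)$ is regular. By (A2), applied over $EY$, we have $\tp(e/E)\in\bP$. Choose a finite $A_1\subseteq E$ with $e\ind{A_1}EY$, and $N\preceq E$ a-prime over $A_1$. The Claim gives $C\supseteq Ne$ with $p\not\perp C$ that is dominated by $e$ over $N$. Then $C\ind N EY$, so $CE\ind{Ee}Y$. This contradicts $p\in\D(Y/Ee)$.
\ep

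The same tools locate each type in a decomposition of the whole model.

\begin{Corollary}[$\bP$-NDOP, $\bP=\Pact$]\label{tree}
Let $\dd$ be a weak $\bP$-decomposition inside any model $M$, full at every node, with each $N_\eta\preceq M$ suitable. For each $p\in\bP$ non-orthogonal to $M$ there is a least node $\eta(p)$ with $p\not\perp N_{\eta(p)}$. For $\nu\ne\rt$, we have $\nu\trianglelefteq\eta(p)$ if and only if $p\in\D(a_\nu/N_{\nu^-})$.
\end{Corollary}

\bp The set of $\eta$ with $p\not\perp N_\eta$ is non-empty by Lemmas~\ref{active} and~\ref{climb}. It is closed under meets by Fact~\ref{facts}(1), so it has a least element. If $\nu\trianglelefteq\eta(p)$, then $p\in\D(a_\nu/N_{\nu^-})$ by Lemma~\ref{basic}(4) and (\ref{dom}). Conversely, if $p\in\D(a_\nu/N_{\nu^-})$, then $p\perp N_{\nu^-}$, while Lemma~\ref{climb} gives $\eta(p)\trianglelefteq\mu$ for some $\mu\trianglerighteq\nu$. So $\nu\trianglelefteq\eta(p)$.
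\ep

In particular, the requirement in Subsection~6.2 of \cite{LS} that a decomposition be `$\bP$-finitely saturated' is automatic, since $T$ is totally transcendental there.

\section{Decompositions with arbitrary nodes}

We show that suitability cannot be omitted from Theorem~\ref{main}, whichever maximality notion is used.

\begin{Theorem}\label{counter}
There are a countable superstable theory $T$ and a class $\bP=\Pact$ with $\bP$-NDOP that have the following property. Every $\aleph_1$-saturated model $M$ has an element $b$ and weak $\bP$-decompositions $\dd_1,\dd_2$ of $M$ over $\binom b\emptyset$, both $\bP$-exhausting $M$, with $\PP(\dd_1,M)\neq\PP(\dd_2,M)$.
\end{Theorem}

The theory describes a labeled forest. In certain components every vertex defines a non-algebraic element of a strongly minimal set $Y$, although the component itself determines no such element. A decomposition whose nodes omit the generic type of $Y$ cannot enter these components.

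\subsection{The theory}

Let $Y$ be a set with distinct constants $u_0,u_1,\dots$. Put
$$L_k=\{0,1,2\}^k\times\bigl(Y\setminus\{u_0,\dots,u_{k-1}\}\bigr).$$
Define a surjection $\pi_k:L_{k+1}\to L_k$ by $\pi_k(s^\frown i,z)=(s,z)$ for $i<2$, and $\pi_k(s^\frown2,z)=(s,u_k)$. For a sequence $s$, let $H(s)=\{n:s(n)\neq0\}$. Define a reflexive, symmetric relation on $L_k$ by setting $(s,z)\,R_k\,(s',z')$ if either
\begin{itemize}
\item[(a)] $H(s)=H(s')$; or
\item[(b)] $H(s)\mathbin\triangle H(s')=\{n\}$ for some $n$, $s(m)=s'(m)$ for $n<m<k$, and $z=z'$.
\end{itemize}

\begin{Lemma}\label{lift}
For every $\ell\in L_{k+1}$, $\pi_k$ maps the $R_{k+1}$-neighbors of $\ell$ onto the $R_k$-neighbors of $\pi_k(\ell)$.
\end{Lemma}

\bp Write $\ell=(s^\frown i,z)$, and let $(t^\frown j,z')$ be a neighbor. If $H(s)=H(t)$, the images are related by (a). Otherwise (b) holds with $n<k$, so $i=j$ and $z=z'$, and the images are related by (b).

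Conversely, let $(t,x)$ be a neighbor of $\pi_k(\ell)$. If (b) holds, lift it to $(t^\frown i,z)$. If (a) holds and $x\ne u_k$, lift it to $(t^\frown\min(i,1),x)$. If (a) holds and $x=u_k$, lift it to $(t^\frown2,z)$. This last point is related to $\ell$ by (a) when $i\ne0$, and by (b) with $n=k$ when $i=0$.
\ep

A {\em label} is a point of the inverse limit $L$ of the $L_k$. Two labels are {\em $R$-related} if their images are $R_k$-related for every $k$. A label has an underlying sequence $s\in\{0,1,2\}^\omega$. If $2$ occurs infinitely often in $s$, then $s$ determines the label. Otherwise the label is a pair $(s,y)$, where $y\in Y$ is not a constant. We call $y$ its {\em color}.

Call a label {\em thin} if $H(s)$ is finite. Every thin label has a color. The sets $H(s)$ of two $R$-related labels differ in at most one point. On the other hand, (a) changes the color and the non-zero entries freely, and (b) removes the last non-zero entry. So the thin labels form a single $R$-connected component.

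The theory $T$ has four sorts $Y,Z,V,W$, graphs on $V$ and on $W$, and maps $g:V\to Z$, $f:W\to V$ and $\lambda_k:V\to L_k$. Each $\lambda_k$ is coded by finitely many predicates and a function into $Y$. The axioms are as follows.
\begin{enumerate}
\item The $u_n$ are distinct, $Z$ is infinite, the graph on $V$ has no cycles, and $\pi_k\circ\lambda_{k+1}=\lambda_k$.
\item If $v,v'$ are adjacent, then $g(v)=g(v')$ and $\lambda_k(v)\,R_k\,\lambda_k(v')$.
\item The map $(g,\lambda_k)$ is onto $Z\times L_k$. If $\lambda_k(v)\,R_k\,\ell$, then $v$ has infinitely many neighbors $v'$ with $\lambda_k(v')=\ell$.
\item Each fiber $f^{-1}(v)$ is infinite, and $f$ maps the neighbors of each $w$ bijectively onto the neighbors of $f(w)$.
\end{enumerate}
To obtain a model, start a tree at each point of $Z\times L$, give every vertex infinitely many new neighbors with each $R$-related label, and let $W=V\times\omega$. Axiom~3 holds by Lemma~\ref{lift}. From now on, {\em vertex} and {\em component} refer to the graph on $V$. Each vertex has a label, and we call a vertex or a component {\em thin} if its labels are thin.

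Call a substructure $D$ {\em closed} if it contains the path between any two connected vertices of $D$, and contains every neighbor $w'$ of a point of $D\cap W$ such that $f(w')\in D$. The closure of a substructure is formed by adding paths, their colors, and then lifts. It lies in the definable closure, meets no new component, and has no new element of $Z$. Any element can be added to a closed set $D$ by finitely many of the following steps, each of which produces a closed set.
\begin{itemize}
\item[(i)] Add a new element of $Y$ or of $Z$.
\item[(ii)] Add a vertex $v$ whose component misses $D$, where $g(v)$ and the color of $v$ (if any) are in $D$.
\item[(iii)] Add a new neighbor $v$ of a vertex $v_0\in D$, where the color of $v$ (if any) is in $D$. Also add the neighbors over $v$ of the points of $D\cap f^{-1}(v_0)$.
\item[(iv)] Add a new $w\in W$ with $f(w)\in D$, and all points connected to $w$ that lie over $D$.
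\end{itemize}
The isomorphism type of the extension over $D$ is determined by the sort in (i), by $g(v)$ and the label in (ii), by $v_0$ and the label in (iii), and by $f(w)$ in (iv). By the axioms and compactness, each choice of these data that respects Axiom~2 is realized in any sufficiently saturated model. For (ii), note that $R_k$ is reflexive, so vertices with given values of $g$ and $\lambda_k$ occur along an infinite path.

Hence the isomorphisms between small closed sets form a back-and-forth system. So $T$ is complete, and there are at most $|D|+2^{\aleph_0}$ types over $D$, which makes $T$ superstable. The sets $Y$, $Z$ and $f^{-1}(v)$ are strongly minimal. The type of $v$ over $D$ in step (ii) is stationary, since the same description defines a $D$-invariant global extension.

\subsection{The two decompositions}

Let $p_v$ be the generic type of $f^{-1}(v)$. If $v$ and $v'$ are connected, lifting the path gives a definable bijection between their fibers, so $p_v\not\perp p_{v'}$. If they are not, step (iv) shows that $p_v\perp p_{v'}$. It follows that, for a model $N$,
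\begin{equation}\label{meets}
p_v\not\perp N\quad\Longleftrightarrow\quad N\text{ meets the component of }v.
\end{equation}
[If $N$ misses the component, then by step (ii), $v$ has an $N$-conjugate in another component. Apply Fact~\ref{facts}(1).]

\begin{Lemma}\label{thin}
If $v$ is thin, then $p_v$ has no DOP witness.
\end{Lemma}

\bp Suppose $(M_0,M_1,M_2,M_3)$ is one. By (\ref{meets}) we may assume $v\in M_3$, and the component of $v$ misses $M_1\cup M_2$. Put $b=g(v)$. The generic type of $Z$ over $M_1M_2$ is not a-isolated, so $b\in M_1\cup M_2$, say $b\in M_1$.

Choose a finite set $F\subseteq M_1\cup M_2$ from the four sorts with $\stp(v/F)\vdash\tp(v/M_1M_2)$. Let $D$ be the closure of $F$ together with $b$ and the color of $v$. It meets only finitely many components, and misses that of $v$. The a-model $M_1$ meets infinitely many thin components in $g^{-1}(b)$, so one of these misses $D$. Since the thin labels are $R$-connected, that component contains a vertex $v'\in\C$ with the same label as $v$. By step (ii), $\stp(v'/D)=\stp(v/D)$. But $v'$ is connected to $M_1$ and $v$ is not, contradicting the choice of $F$.
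\ep

\noindent{\bf Proof of Theorem~\ref{counter}.}\quad
Let $\bP_0$ consist of the regular types non-orthogonal to some $p_v$ with $v$ thin, and put $\bP=\bP_0^{\rm active}$. By Lemma~\ref{thin} and Proposition~\ref{split}, $T$ has $\bP_0$-NDOP. Corollary~3.9 of \cite{LS} states that $\bP_0$-NDOP is equivalent to $\bP_0^{\rm active}$-NDOP, so $T$ has $\bP$-NDOP.

Let $M$ be $\aleph_1$-saturated. By omitting types, there is a countable $N_\rt\preceq M$ in which every element of $Y$ is a constant. Let $N'\preceq M$ be a-prime over $\emptyset$. As $Z(N')$ is indiscernible, it is countable, and we can choose $b\in Z(M)$ outside both models. Choose a thin $v\in M$ with $g(v)=b$, and let $p\in S(M)$ be the non-forking extension of $p_v$.

Any set independent from $b$ lies in a model that omits $b$, and such a model misses the component of $v$. So $p\in\D(b/\emptyset)$ by (\ref{meets}), and $\stp(b/\emptyset)\in\bP$ by Lemma~\ref{active}. Let $\dd_2$ be a prime decomposition of $M$ over $\binom b\emptyset$ with root $N'$. It $\bP$-exhausts $M$, and $p\in\PP(\dd_2,M)$ by Theorem~\ref{main}.

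Build $\dd_1$ level by level, starting from $N_\rt$ and $a_\one=b$. Given $a_\eta$, use Fact~\ref{facts}(6) and the saturation of $M$ to find a countable $N_\eta\preceq M$ that contains $N_{\eta^-}a_\eta$ and is dominated by $a_\eta$ over $N_{\eta^-}$. Then let $J_\eta$ be any maximal independent subset of $C_\eta(M)$. The resulting tree is independent (Lemma~4.2 of \cite{LS}), so $\dd_1$ is a weak $\bP$-decomposition of $M$ over $\binom b\emptyset$.

To see that $\dd_1$ $\bP$-exhausts $M$, let $r\in\bP\cap S(N_\eta)$ be orthogonal to $N_{\eta^-}$, and let $e$ realize $r$ with $e\nind{N_\eta}M$. Choose $m\in M$ with $e\ind{N_\eta m}M$, and an infinite Morley sequence $K\subseteq M$ in $\stp(e/N_\eta m)$. Then $e\nind{N_\eta}K$. Each element of $K$ realizes $r$ and forks with $J_\eta$, so $\tp(K/N_\eta J_\eta)$ is orthogonal to $r$ by regularity. Hence $e\nind{N_\eta}J_\eta$.

Finally, every non-constant element of $Y$ is independent from $b$ over $N_\rt$. By (\ref{dom}), no node of $\dd_1$ contains such an element, so no node contains a thin vertex. By (\ref{meets}), $p\notin\PP(\dd_1,M)$.
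\ep

The construction secures NDOP only for the types in $\bP$. We have not decided whether suitability can be omitted from Theorem~\ref{main} when $T$ has NDOP for all regular types.

\end{document}
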